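\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\Pr{\mathbb P}
\def\Esp{\mathbb E}
\def\Nset{\mathbb N}
\def\Vset{\mathcal X}
\def\Ind{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\title[VRNBW: threshold and time of path formation]{Vertex reinforced non-backtracking random walks: the threshold and the time of path formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns strongly vertex reinforced non-backtracking random walks (VRNBW). On complete graphs, and for a regular reinforcement function $W$, it is proved that localization on $m$ vertices has positive probability if and only if $\sum_k k^{-2}W(k)^{(m-3)/(m-1)}<\infty$. The probability that $m$ vertices each receive at least $n$ visits is determined up to constant factors. For $W(k)=(1+k)^\alpha$, this settles the critical cases left open by Le Goff and Raimond: a path is a.s.\ formed if and only if $\alpha\ge3$. The order of the tail of the formation time is also obtained. For general graphs, the conjecture of Le Goff and Raimond on the localization set is shown to fail for every $\alpha>3$, and an amended version is proved for exponential reinforcement.
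\end{abstract}

\maketitle

\section{Introduction}

Two questions on strongly reinforced non-backtracking walks are treated in this paper. The first is to find exactly when, and how fast, such a walk selects a path in a complete graph. The second is to describe the sets on which it can localize in a general graph.

Let $G$ be a finite connected simple graph with vertex set $\Vset$, in which all degrees are at least two, and let $W:\Nset\to(0,\infty)$. A \emph{vertex reinforced non-backtracking random walk} (VRNBW) on $G$ is a process $X$ whose first step goes to a uniformly chosen neighbor of $X_0$, and which satisfies, for $n\ge1$,
\[
\Pr(X_{n+1}=i\mid X_0,\dots,X_n)=\frac{W(Z_n(i))\,\Ind_{\{i\sim X_n,\ i\ne X_{n-1}\}}}{\sum_{j\sim X_n,\ j\ne X_{n-1}}W(Z_n(j))},
\]
where $Z_n(i)=\sum_{k=1}^n\Ind_{\{X_k=i\}}$. Let $S=\{i:Z_\infty(i)=\infty\}$. This set always has at least three elements. On a complete graph, we say that a \emph{path is formed} if $|S|=3$. The walk then ends up turning around a triangle.

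For vertex reinforced random walks (VRRW) that are allowed to backtrack, complete graphs were studied by Pemantle \cite{Pe} for linear weights, and by Bena\"im, Raimond and Schapira \cite{BRS} for superlinear powers. Cotar and Thacker \cite{CT} proved localization on two vertices, on all graphs of bounded degree, when $\sum_k k/W(k)<\infty$.

VRNBWs were introduced by Le Goff and Raimond \cite{LR} as a model for ant trails. Their main result \cite[Theorem 1.2]{LR} deals with the complete graph on $N\ge4$ vertices and $W(k)=(1+k)^\alpha$. For $\alpha>1$, it states that $Z_n/n$ converges a.s.\ to the uniform measure on $S$ and that, for $3\le m\le N$, the probability $\Pr(|S|=m)$ is positive if $m<\frac{3\alpha-1}{\alpha-1}$ and zero if $m>\frac{3\alpha-1}{\alpha-1}$. The proof rests on the linear stability of the equilibriums of an ordinary differential equation (ODE). It does not cover the case of equality, where the linearization vanishes. In particular, it does not decide whether a path is a.s.\ formed when $\alpha=3$.

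\smallskip
Our main result holds for the following class of weights.

\begin{hypothesis}\label{hyp}
We have $\sum_k1/W(k)<\infty$, and there is $\alpha\ge1$ such that $W(k+1)/W(k)=1+\alpha/k+o(1/k)$.
\end{hypothesis}

Let $R_m$ be the $m$-th largest of the numbers $Z_\infty(i)$, $i\in\Vset$, so that $|S|\ge m$ if and only if $R_m=\infty$. Set
\[
\Phi_m(n)=\sum_{k=1}^n\frac{W(k)^{\frac{m-3}{m-1}}}{k^2}.
\]
We write $a\asymp b$ when $a/b$ stays between two positive constants.

\begin{theorem}\label{th:main}
Let $X$ be a VRNBW on the complete graph with $N\ge4$ vertices, and assume Hypothesis \ref{hyp}. Then, for $3\le m\le N$,
\begin{enumerate}
\item $\Pr(|S|=m)>0$ if and only if $\Phi_m(\infty)<\infty$;
\item $\Pr(R_m\ge n)\asymp\Phi_m(n)^{-(m-1)}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

For example, when $W(k)=(k+2)^3\log^\beta(k+2)$, a path is a.s.\ formed if and only if $\beta\ge-3$. For power weights, we also get the tail of the \emph{path formation time}
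\[
\mathcal T=\inf\{n\ge2:\ X_k=X_{k-3}\text{ for all }k>n\}.
\]

\begin{corollary}\label{cor}
Consider the complete graph with $N\ge4$ vertices, and $W(k)=(1+k)^\alpha$ with $\alpha>1$. For $3\le m\le N$, we have $\Pr(|S|=m)>0$ if and only if $m<\frac{3\alpha-1}{\alpha-1}$. Hence $\mathcal T<\infty$ a.s.\ if and only if $\alpha\ge3$. Moreover,
\[
\Pr(\mathcal T>n)\asymp
\begin{cases}
(\log n)^{-3}&\text{if }\alpha=3,\\
n^{-(\alpha-1)(\alpha-3)/\alpha}&\text{if }\alpha>3,
\end{cases}
\]
so that $\Esp[\mathcal T]<\infty$ if and only if $\alpha>(5+\sqrt{13})/2$.
\end{corollary}

The analogous attraction time for edge reinforced walks was studied by Cotar and Limic \cite{CL}. They obtained a pointwise upper bound on the law of the numbers of edge crossings, and bounds of this type are the basis of the order statistics method of \cite{CT}. Our proof is inspired by these works. We show that the VRNBW on a complete graph, together with its numbers of visits, has an explicit time reversal. This gives pointwise bounds in both directions. We combine them with a nonlinear estimate on the gap between the two least visited of the $m$ vertices.

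\smallskip
We now turn to general graphs. A \emph{dumbbell} is a graph made of two vertex-disjoint cycles and of a path of length $L\ge1$ joining them, whose inner vertices lie on neither cycle. As reported in \cite{LR}, Holmes and Kleptsyn observed that localization on dumbbells can occur. Le Goff and Raimond conjectured \cite[Conjecture 1.3]{LR} that, for $W(k)=(1+k)^\alpha$ with $\alpha>3$, the set $S$ is a.s.\ either a chordless cycle, or the union of two chordless cycles and of a connecting path of length $L\ge2$, with no edge between the two cycles. It turns out that the value $L=1$ cannot be excluded. Denote by $G[A]$ the subgraph induced by $A\subset\Vset$.

\begin{proposition}\label{prop:dumb}
Let $W(k)=(1+k)^\alpha$ with $\alpha>2$, or $W(k)=\lambda^k$ with $\lambda>1$. If $G[A]$ is a cycle or a dumbbell, then $\Pr(S=A)>0$. In particular, two triangles joined by an edge give a counterexample to \cite[Conjecture 1.3]{LR} for every $\alpha>3$.
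\end{proposition}

The case of cycles is essentially \cite[Proposition 1.1]{LR}. The natural amended conjecture is that $G[S]$ is a.s.\ a cycle or a dumbbell. We prove this statement on every graph, but for another class of weights.

\begin{theorem}\label{th:gen}
Suppose that $W$ is non-decreasing and that
\begin{equation}\label{eq:fast}
\liminf_{k\to\infty}\;W(k+r)\sum_{j\ge k}\frac1{W(j)}<\infty\qquad\text{for every }r\in\Nset.
\end{equation}
Then a.s.\ $G[S]$ is a cycle or a dumbbell. In particular, if $W(k)=\lambda^k$ with $\lambda>1$, then $\Pr(S=A)>0$ if and only if $G[A]$ is a cycle or a dumbbell.
\end{theorem}

A related result is due to Erhard, Franco and Reis \cite{EFR}: on a finite graph which is not a tree, a walk with exponentially reinforced directed edges is trapped in a circuit. Power weights do not satisfy \eqref{eq:fast}, and for them we neither prove nor disprove the amended conjecture on general graphs.

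\smallskip
Section \ref{sec:not} fixes the notations. Section \ref{sec:tools} contains a restriction formula, the time reversal and an estimate on rarely visited vertices. Theorem \ref{th:main} and Corollary \ref{cor} are proved in Section \ref{sec:complete}, the critical case being treated in Section \ref{sec:upper}. Proposition \ref{prop:dumb} and Theorem \ref{th:gen} are proved in Section \ref{sec:gen}.

\section{Notations}\label{sec:not}

Set $N=|\Vset|$. For a vector $z$, set $|z|=\sum_iz_i$ and $\osc(z)=\max_iz_i-\min_iz_i$. The vectors of the canonical basis are denoted by $e_i$. The letters $c$ and $C$ stand for positive non-random constants, whose values can change at each occurrence.

A \emph{state} is a triple $s=(z,i,j)$ with $z\in\mathbb Z^{\Vset}$ and $i\sim j$. We set $W(k)=W(0)$ for $k<0$. The process $\xi_n=(Z_n,X_{n-1},X_n)$, $n\ge1$, is a Markov chain, and $\Pr_s$ denotes its law when it starts from $s$.

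Two visits to a vertex are at least three steps apart, so $Z_n(i)\le(n+2)/3$. It follows that
\begin{equation}\label{eq:three}
\text{for $n\ge2N$, at least three vertices satisfy }Z_n(i)\ge n/(3N).
\end{equation}

Under Hypothesis \ref{hyp}, we extend $W$ to the real line by interpolating $\log W$ linearly. Then $x(\log W)'(x)\to\alpha$. In particular, $W$ is eventually increasing and regularly varying with index $\alpha$. For a given $m\ge4$, set
\[
\kappa=\frac{m-3}{m-1},\qquad \varphi(t)=\frac{W(t)^\kappa}{t^2},\qquad \Phi(t)=\int_1^t\varphi,\qquad \eta(t)=\frac{t^{-1/4}}{W(t)^\kappa}.
\]
For large arguments, $\Phi(n)\asymp\Phi_m(n)$, $t\varphi(t)\le C\Phi(t)$ and $\Phi(2t)\le C\Phi(t)$. By Karamata's theorem \cite[Section 1.5]{BGT},
\begin{itemize}
\item if $\alpha\kappa<1$, then $\Phi$ is bounded;
\item if $\alpha\kappa=1$, then $\Phi(t)=t^{o(1)}$ and $t\varphi(t)=t^{o(1)}$;
\item if $\alpha\kappa>1$, then $\Phi(t)\asymp t\varphi(t)$.
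\end{itemize}
Thus $\Phi(\infty)=\infty$ forces $\alpha\kappa\ge1$, and so $\alpha>1$.

\section{Restriction, time reversal and exponential clocks}\label{sec:tools}

\subsection{Restriction to a subgraph}

Let $A\subset\Vset$ be such that all degrees in $G[A]$ are at least two, and let $s=(z,i,j)$ be a state with $j\in A$. Denote by $\Pr^A_s$ the law of the walk started from $s$ when moves out of $A$ are forbidden. Let $a_t$ and $b_t$ be the total weights, at time $t$, of the neighbors of $X_t$ other than $X_{t-1}$ which lie outside $A$ and inside $A$, respectively.

\begin{lemma}\label{lem:restr}
For every event $E$,
\begin{equation}\label{eq:restr}
\Pr_s(E,\ X\text{ stays in }A)=\Esp^A_s\Big[\Ind_E\prod_t\Big(1+\frac{a_t}{b_t}\Big)^{-1}\Big].
\end{equation}
If $\sum_k1/W(k)<\infty$, the product is bounded below by a constant $c(s)>0$.
\end{lemma}

\begin{proof}
For a finite path in $A$, the ratio of its probabilities under $\Pr_s$ and $\Pr^A_s$ is the corresponding finite product. Passing to the limit gives \eqref{eq:restr}. Under $\Pr^A_s$, the weights outside $A$ do not change, and $b_t\ge W(Z_t(X_{t+1}))$. The pairs $(X_{t+1},Z_t(X_{t+1}))$ are all distinct, hence $\sum_ta_t/b_t$ is bounded by a constant.
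\end{proof}

\subsection{The reversed chain}

From here to the end of Section \ref{sec:complete}, the graph is complete, $N\ge4$, and Hypothesis \ref{hyp} holds. Set $H_{i,j}(z)=\sum_{k\notin\{i,j\}}W(z_k)$. The transition matrix of $(\xi_n)$ is
\[
p\big((z,i,j),(z+e_k,j,k)\big)=\frac{W(z_k)}{H_{i,j}(z)},\qquad k\notin\{i,j\}.
\]
The \emph{reversed chain} is the Markov chain with transition matrix
\[
\hat p\big((z,i,j),(z-e_j,h,i)\big)=\frac{W(z_h)}{H_{i,j}(z)},\qquad h\notin\{i,j\}.
\]
It moves by the same rule as the VRNBW, but it erases visits instead of adding them. We index it by the decreasing time $t=|z|$, and still denote its first component by $Z_t$. Finally, set
\[
\mu(z,i,j)=H_{i,j}(z)\prod_{k\notin\{i,j\}}\frac1{W(z_k)}.
\]

\begin{proposition}\label{prop:rev}
For $1\le n_0\le n$ and every state $s$,
\begin{equation}\label{eq:rev}
\Pr(\xi_n=s)=\mu(s)\sum_{s'}\hat p^{\,n-n_0}(s,s')\,\frac{\Pr(\xi_{n_0}=s')}{\mu(s')}.
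\end{equation}
Consequently, for $z\in\Nset^{\Vset}$ with $|z|=n$,
\begin{equation}\label{eq:dens}
\Pr(Z_n=z)\le C\,W(n)^3\prod_{k\in\Vset}\frac1{W(z_k)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h,i,j$ be distinct, $s=(z,i,j)$ and $s'=(z-e_j,h,i)$. The factor $W(z_j-1)$ cancels in the product $\mu(s')p(s',s)$, and
\[
\mu(s')p(s',s)=\prod_{k\notin\{h,i,j\}}\frac1{W(z_k)}=\mu(s)\hat p(s,s').
\]
Multiplying these identities along a path and summing over paths gives \eqref{eq:rev}. Since $\mu(\xi_1)$ is a constant, taking $n_0=1$ yields $\Pr(\xi_n=s)\le C\mu(s)$. This implies \eqref{eq:dens}, because $\max_{k\le n}W(k)\le CW(n)$.
\end{proof}

\subsection{Rarely visited vertices}

\begin{lemma}\label{lem:lag}
If $\alpha>1$, there is $\delta>0$ such that, for all $n$,
\[
\Pr\big(\exists j:\ Z_n(j)<\delta n\text{ and }Z_\infty(j)\ge n\big)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
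We use Rubin's construction (see \cite{Da}). Let $(\zeta_{i,k})$ be independent exponential variables of mean one. Each vertex $i$ has a clock, which runs only when $i$ is not one of the last two positions of the walk. When $i$ has been visited $k$ times, its clock rings after running for a time $\zeta_{i,k}/W(k)$, and the walk then jumps to $i$. By lack of memory, the successive positions form a VRNBW.

Set $\tau_i(a,b)=\sum_{a\le k<b}\zeta_{i,k}/W(k)$. There are constants $c_1,C_1>0$ such that, for large $a$,
\[
\Pr\big(\tau_i(a,2a)\le c_1a/W(a)\big)\le e^{-ca},\qquad
\Pr\big(\tau_i(a,\infty)\ge C_1a/W(a)\big)\le e^{-ca}.
\]
The first bound is Chernoff's inequality, since $W(2a)\le CW(a)$. The second follows from
\[
\Esp\big[e^{W(a)\tau_i(a,\infty)/2}\big]\le\exp\Big(\sum_{k\ge a}\frac{W(a)}{W(k)}\Big)\le e^{Ca}.
\]

Let $\delta<1/3$, let $n$ be large, and set $a=\lceil\delta n\rceil$ and $b=\lceil n/(3N)\rceil$. Among any three clocks, at least one is running at each moment. By \eqref{eq:three}, the total time elapsed after the $n$-th jump is therefore at most $\sum_i\tau_i(b,\infty)$. On the event of the lemma, it is at least $\tau_j(a,2a)$ for some $j$. Now the ratio of $a/W(a)$ to $b/W(b)$ tends to $(3N\delta)^{1-\alpha}$, which exceeds $NC_1/c_1$ for small $\delta$. The lemma follows.
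\end{proof}

\section{VRNBWs on complete graphs}\label{sec:complete}

\subsection{Approximation by an ODE}\label{sec:ode}

Fix $A\subset\Vset$ with $|A|=m\ge4$, and fix $\delta>0$. In this subsection and the next, we suppose that $A=\Vset$ or $\alpha>1$. The reversed chain is only considered when $A=\Vset$.

A vector $z\in\Nset^\Vset$ is called \emph{balanced} if $z_i\ge\delta|z|$ for $i\in A$ and $z_i\le|z|^{1/2}$ for $i\notin A$. For a vector $x$, write $w_i=W(x_i)$, and set
\begin{equation}\label{eq:pi}
\pi_i(x)=\frac{\sum_{J\ni i}\prod_{k\in J}w_k}{3\sum_J\prod_{k\in J}w_k},\qquad i\in A,
\end{equation}
where $J$ runs over the subsets of $A$ with three elements. Time is cut into \emph{blocks} $[t_l,t_{l+1}]$, with $t_l=l^4$.

\begin{lemma}\label{lem:block}
There is a constant $C_0$ with the following property. Start the chain at time $t_l$, or the reversed chain at time $t_{l+1}$, from a state whose first component $z$ is balanced. Then, with probability at least $1-Ce^{-cl}$,
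\begin{equation}\label{eq:block}
\max_{a\in A}\big|Z_{t_{l+1}}(a)-Z_{t_l}(a)-(t_{l+1}-t_l)\pi_a(z)\big|\le C_0l^2.
\end{equation}
\end{lemma}

\begin{proof}
We use the Poisson equation, as in \cite{Be,LR}. We may assume that $l$ is large. Set $w_i=W(z_i)\Ind_{\{i\in A\}}$, and let $P$ be the Markov matrix on oriented edges given by
\[
P\big((i,j),(j,k)\big)=\frac{w_k}{\sum_{k'\notin\{i,j\}}w_{k'}},\qquad k\notin\{i,j\}.
\]
Since $m\ge4$, the oriented edges of $A$ form its only recurrent class. Its invariant probability is proportional to $w_iw_j\sum_{k\notin\{i,j\}}w_k$, and has both marginals equal to $\pi(z)$ (see \cite[Sections 4.3 and 4.4]{LR}). For $a\in A$, there is thus a function $h$ on oriented edges such that
\[
(h-Ph)(i,j)=\Ind_{\{j=a\}}-\pi_a(z).
\]
We can take $|h|\le C$, because $(w_i/W(|z|))_{i\in A}$ stays in a compact subset of $(0,\infty)^A$.

The block has length $O(l^3)$. During the block, the weights in $A$ are multiplied by $1+O(1/l)$. The numbers of visits outside $A$ remain $O(l^3)$, so the corresponding weights are $O(W(|z|)/l)$, as $\alpha>1$ if $A\ne\Vset$. Let $(E_k)$ be the edges crossed during the block, oriented in the direction of travel. For both chains, the conditional law of $E_{k+1}$ is therefore within $O(1/l)$ of $P(E_k,\cdot)$.

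The quantity to be bounded in \eqref{eq:block} equals $\sum_k\big(h(E_{k+1})-Ph(E_k)\big)+O(1)$. Up to $O(l^2)$, this is a sum of $O(l^3)$ bounded martingale differences. We conclude with Azuma's inequality.
\end{proof}

A block is called \emph{good} if, at one of its two ends, the vector $z$ of numbers of visits is balanced and satisfies \eqref{eq:block}. Let $x(t)\in\mathbb R^A$ be affine on each block, with $x_i(t_l)=Z_{t_l}(i)$. On a good block with $l$ large, we have $\delta t/2\le x_i(t)\le t$ and
\begin{equation}\label{eq:ode}
\dot x_i(t)=\pi_i(x(t))+O(t^{-1/4}),\qquad x_i(t)=Z_{\lfloor t\rfloor}(i)+O(t^{3/4}).
\end{equation}

\subsection{Two differential inequalities}

The following change of variables removes the linear part of the ODE on the diagonal. Set
\[
y_i(t)=\int_0^{x_i(t)}W(u)^{-\kappa}\,du,\qquad i\in A.
\]
Let $D(t)=\osc(y(t))$, and let $\Gamma(t)\in[0,D(t)]$ be the distance between the two smallest coordinates of $y(t)$. On a good block with $l$ large, if $x_i\le x_j$, then
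\begin{equation}\label{eq:comp}
x_j-x_i\asymp W(t)^\kappa(y_j-y_i),\qquad
\log\frac{w_j}{w_i}\asymp\frac{x_j-x_i}t\asymp t\varphi(t)(y_j-y_i).
\end{equation}

\begin{lemma}\label{lem:ineq}
Almost everywhere on a good block with $l$ large,
\[
|\dot D|\le C\varphi D^2+C\eta\qquad\text{and}\qquad\dot\Gamma\ge c\,\varphi D\Gamma-C\eta.
\]
\end{lemma}

\begin{proof}
Let $i\ne j$ with $x_i\le x_j$, and set $\rho=w_j/w_i\in[1,C]$. Let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of the weights in $A'=A\setminus\{i,j\}$. By \eqref{eq:pi},
\[
\frac{\pi_j}{\pi_i}=\frac{w_j(\sigma_2+w_i\sigma_1)}{w_i(\sigma_2+w_j\sigma_1)}=1+q(\rho-1),\qquad\text{where }q=\frac{\sigma_2}{\sigma_2+w_j\sigma_1}.
\]
Hence \eqref{eq:ode} gives
\begin{equation}\label{eq:diff}
\dot y_j-\dot y_i=\pi_iw_j^{-\kappa}\Big[\big(1+\kappa(\rho-1)-\rho^\kappa\big)+(q-\kappa)(\rho-1)\Big]+O(\eta).
\end{equation}
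Here $\pi_iw_j^{-\kappa}\asymp W(t)^{-\kappa}$, and $1+\kappa(\rho-1)-\rho^\kappa\asymp(\log\rho)^2$ because $0<\kappa<1$. Moreover,
\begin{equation}\label{eq:q}
q-\kappa=\frac{2\sigma_2-(m-3)w_j\sigma_1}{(m-1)(\sigma_2+w_j\sigma_1)}
=\frac{\sum_{a,b\in A',\,a\ne b}w_a(w_b-w_j)}{(m-1)(\sigma_2+w_j\sigma_1)}.
\end{equation}
Set $\theta=\log(\max w/\min w)$. By \eqref{eq:q}, $|q-\kappa|\le C\theta$, so the bracket in \eqref{eq:diff} is $O(\theta^2)$.

Suppose now that $x_i$ and $x_j$ are the two smallest coordinates. All terms of the sum in \eqref{eq:q} are then non-negative. Since $|A'|\ge2$, we get $q-\kappa\ge c\log(\max w/w_j)=c(\theta-\log\rho)$. The bracket is thus at least $c\,\theta\log\rho$.

At almost every $t$, each of the Lipschitz functions $D$ and $\Gamma$ has the same derivative as any difference $y_j-y_i$ to which it is equal at $t$. Both inequalities now follow from \eqref{eq:comp} and from $W(t)^{-\kappa}(t\varphi(t))^2=\varphi(t)$.
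\end{proof}

\subsection{Localization with positive probability}

\begin{proposition}\label{prop:pos}
If $4\le m\le N$ and $\Phi(\infty)<\infty$, then $\Pr(|S|=m)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:restr}, we may suppose that $N=m$. Take $A=\Vset$ and $\delta=1/(2m)$, and set $B(t)=1+\int_1^t\eta$. Then
\begin{equation}\label{eq:B}
\int_1^\infty\varphi B<\infty\qquad\text{and}\qquad t\varphi(t)B(t)\to0.
\end{equation}
Indeed, if $\alpha\kappa<1$, then $t\varphi(t)B(t)\le t^{\max(\alpha\kappa-1,-1/4)+o(1)}$. If $\alpha\kappa=1$, then $B$ is bounded and $t\varphi(t)\le C\int_t^{2t}\varphi\to0$.

Let $n_0=l_0^4$, where $l_0$ is a large multiple of $m$. With positive probability, the walk visits the vertices cyclically up to time $n_0$, and then $D(n_0)=0$. Conditionally on this, by Lemma \ref{lem:block}, with probability at least $1/2$ every later block which starts from a balanced vector is good. We work on this event.

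If the blocks meeting $(n_0,t)$ are good, Lemma \ref{lem:ineq} gives $D(t)\le C_1B(t)+C_1\int_{n_0}^t\varphi D^2$, with $C_1$ independent of $n_0$. If in addition $D\le2C_1B$ on $[n_0,t]$, then
\[
D(t)\le C_1B(t)\Big(1+4C_1^2\int_{n_0}^\infty\varphi B\Big)<2C_1B(t),
\]
provided $n_0$ is large. By continuity, $D\le2C_1B$ as long as the blocks are good. By \eqref{eq:comp} and \eqref{eq:B}, the ratio $\osc(x(t))/t\le Ct\varphi(t)B(t)$ is then less than $1/(2m)$, so the next block starts from a balanced vector. By induction all blocks after $n_0$ are good, and $S=\Vset$.
\end{proof}

\subsection{The lower bound}

When $\Phi(\infty)=\infty$, we apply the previous argument to the reversed chain.

\begin{proposition}\label{prop:low}
If $4\le m\le N$ and $\Phi(\infty)=\infty$, then $\Pr(R_m\ge n)\ge c\,\Phi(n)^{1-m}$ for large $n$.
\end{proposition}

\begin{proof}
Again we may suppose that $N=m$, and we take $A=\Vset$ and $\delta=1/(2m)$. By symmetry, we may let $X_0$ be uniformly distributed.

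We first check that every state $(z,i,j)$ with $|z|\ge1$ and $\osc(z)\le|z|/(3m^2)$ is reached with positive probability. Set $M=\max z$ and $\Delta=\sum_k(M-z_k)$, so that $2\Delta<M$. List the vertices in an order ending with $i,j$. Start from $X_0=j$ and run $M$ times through the list, omitting one vertex in each of the rounds $2,4,\dots,2\Delta$, in such a way that $k$ is omitted $M-z_k$ times. Two visits to a vertex are at least $m-1\ge3$ steps apart. This path is therefore non-backtracking, and it leads to $(z,i,j)$.

Let $\varepsilon>0$ be small and $n_0=l_0^4$ be large, both being fixed below. For $n=l^4>n_0$, let $\Sigma_n$ be the set of states $(z,i,j)$ such that
\[
|z|=n\qquad\text{and}\qquad\osc(z)\le\varepsilon W(n)^\kappa/\Phi(n).
\]
We have $n^{1-o(1)}\le W(n)^\kappa/\Phi(n)\le Cn$. So, for small $\varepsilon$ and large $n$, these states are balanced and there are at least $c(\varepsilon W(n)^\kappa/\Phi(n))^{m-1}$ of them. Each has $\mu$-measure of order $W(n)^{3-m}$. Since $\kappa(m-1)=m-3$,
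\begin{equation}\label{eq:mass}
\mu(\Sigma_n)\ge c\,\varepsilon^{m-1}\Phi(n)^{1-m}.
\end{equation}

Run the reversed chain from $s\in\Sigma_n$ down to time $n_0$. With probability at least $1/2$, every block whose right end is balanced is good. We work on this event. Set $B(t)=\varepsilon/\Phi(n)+\int_t^\infty\eta$, which is decreasing. As $\alpha\kappa\ge1$, we have $\int_t^\infty\eta\le Ct\eta(t)$. Since $t^2\varphi(t)\eta(t)=t^{-1/4}$, it follows that
\begin{equation}\label{eq:B2}
\int_{n_0}^n\varphi B+\sup_{n_0\le t\le n}t\varphi(t)B(t)\le C\big(\varepsilon+n_0^{-1/4}\big).
\end{equation}
If the blocks meeting $(t,n)$ are good, then \eqref{eq:comp} and Lemma \ref{lem:ineq} give $D(t)\le C_1B(t)+C_1\int_t^n\varphi D^2$, with $C_1$ independent of $\varepsilon$, $n_0$ and $n$. If in addition $D\le2C_1B$ on $[t,n]$, then
\[
D(t)\le C_1B(t)\Big(1+4C_1^2\int_{n_0}^n\varphi B\Big).
\]
By \eqref{eq:B2} and \eqref{eq:comp}, we can fix $\varepsilon$ and $n_0$ so that this implies $D(t)<2C_1B(t)$ and $\osc(x(t))\le t/(3m^2)$. By continuity and by induction on the blocks, both bounds hold down to time $n_0$.

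Thus, with probability at least $1/2$, the reversed chain ends in a fixed finite set of states $s'$, all of which satisfy $\Pr(\xi_{n_0}=s')>0$. By \eqref{eq:rev}, $\Pr(\xi_n=s)\ge c\mu(s)$ for all $s\in\Sigma_n$. With \eqref{eq:mass}, this gives $\Pr(R_m\ge n/(2m))\ge c\,\Phi(n)^{1-m}$ when $n$ is a large fourth power. The proposition follows, since $\Phi(2t)\le C\Phi(t)$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:up}
If $4\le m\le N$ and $\Phi(\infty)=\infty$, then $\Pr(R_m\ge n)\le C\Phi(n)^{1-m}$ for large $n$.
\end{proposition}

Take $\delta$ as in Lemma \ref{lem:lag}. Sum \eqref{eq:dens} over the vectors $z$ with $|z|=n$ having $m$ coordinates at least equal to $\delta n$. The other coordinates contribute a bounded factor, since $\sum_k1/W(k)<\infty$. We obtain, whenever $\alpha>1$,
\begin{equation}\label{eq:crude}
\Pr(R_m\ge n)\le Ce^{-cn}+Cn^{m-1}W(n)^{3-m}\le C\big(n\varphi(n)\big)^{1-m}.
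\end{equation}
This proves the proposition when $\alpha\kappa>1$.

In the critical case $\alpha\kappa=1$, the bound \eqref{eq:dens} has to be applied at a well chosen intermediate time. This time is given by the next lemma, whose proof is a point-picking argument of the kind used in blow-up analysis.

\begin{lemma}\label{lem:pick}
Let $u_0\in[0,1/4]$ and $\varepsilon\in(0,1]$. Let $0\le g\le f$ be Lipschitz functions on $[u_0,1]$ such that, almost everywhere,
\[
|f'|\le C_1f^2+r\qquad\text{and}\qquad g'\ge c_1fg-r,
\]
where $r\ge0$ and $\int_{u_0}^1r\le\varepsilon$. Then there are $K\in[16,16+f(u_0)]$ and a subinterval of $[u_0,1]$ of length $c/K$ on which
\[
f\le2K\qquad\text{and}\qquad g\le\varepsilon+Ce^{-c\sqrt K}.
\]
The constants $c$ and $C$ depend only on $c_1$ and $C_1$.
\end{lemma}

\begin{proof}
Let $u\le3/4$ be such that $g(u)>\varepsilon$. For $v\in[u,1]$, set $F(v)=g(u)-\varepsilon+c_1\int_u^vfg$. Then $0<F\le g\le f$, so $F'\ge c_1fF\ge c_1F^2$. Since $F$ is finite on $[u,1]$, the last inequality forces $F(3/4)\le4/c_1$. Integrating $F'\ge c_1fF$, we obtain, for every $u\in[u_0,3/4]$,
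\begin{equation}\label{eq:g}
g(u)\le\varepsilon+\frac4{c_1}\exp\Big(-c_1\int_u^{3/4}f\Big).
\end{equation}

Let $u_*$ minimize $u-(16+f(u))^{-1/2}$ on $[u_0,3/4]$, and set $K=16+f(u_*)$. Comparing with $u_0$ shows that $u_*\le1/2$ and $K\le16+f(u_0)$. Comparing with $u\in[u_*,u_*+K^{-1/2}]\subset[u_0,3/4]$ shows that $(16+f(u))^{-1/2}\le2K^{-1/2}$, that is, $f(u)\ge K/4-16$.

Let $I=[u_*,u_*+c_2/K]$, with $c_2=\min(1,1/(8C_1))$. The bound on $f'$ gives $f\le2K$ on $I$. For $u\in I$, we have
\[
\int_u^{3/4}f\ge\tfrac12K^{-1/2}(K/4-16)\ge\sqrt K/8-2,
\]
and \eqref{eq:g} gives the bound on $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up} when $\alpha\kappa=1$]
We may suppose that $n$ is a large fourth power. Set
\[
T=\Phi(n),\qquad\varepsilon=T^{-2m},\qquad n_0=\lceil T^\nu\rceil^4,
\]
where $\nu>2m+1$ is a constant fixed below. Since $T=n^{o(1)}$, we have $n_0<n$. For $|A|=m$, let $E_A$ be the event that, with respect to $A$, the vector $Z_t$ is balanced for all integers $t\in[n_0,n]$ and all blocks in $[n_0,n]$ are good.

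Apply \eqref{eq:crude} with $m+1$ in place of $m$, with the convention $R_{N+1}=0$. As $\alpha(m-2)>m$, this gives $\Pr(R_{m+1}>\sqrt{n_0})\le Cn_0^{-\gamma}$ for some $\gamma>0$. On the event $\{R_m\ge n,\ R_{m+1}\le\sqrt{n_0}\}$, take for $A$ the set of the $m$ most visited vertices. By Lemmas \ref{lem:lag} and \ref{lem:block},
\begin{equation}\label{eq:red}
\Pr(R_m\ge n)\le Cn_0^{-\gamma}+Ce^{-cn_0^{1/4}}+\sum_{|A|=m}\Pr(E_A).
\end{equation}
Choose $\nu$ so that the first two terms are $O(T^{-m})$.

Fix $A$. Use the new time $u=\Phi(t)/T\in[u_0,1]$, where $u_0=\Phi(n_0)/T$, and set
\[
f(u)=TD(t),\qquad g(u)=T\Gamma(t).
\]
On $E_A$, by Lemma \ref{lem:ineq}, these functions satisfy the differential inequalities of Lemma \ref{lem:pick}, with $\int r\le CT\int_{n_0}^\infty\eta$. Since $\eta(t)=t^{-5/4+o(1)}$ and $\nu>2m+1$,
\begin{equation}\label{eq:small}
T\int_{n_0}^\infty\eta+T\sup_{t\ge n_0}t\eta(t)=o(\varepsilon).
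\end{equation}
Moreover, $\Phi(n_0)=T^{o(1)}$ and $D(n_0)\le Cn_0W(n_0)^{-\kappa}=T^{o(1)}$. Hence $u_0\le1/4$ and $f(u_0)\le T^2$, and Lemma \ref{lem:pick} applies on $E_A$.

We claim that, for every fixed $u\in[u_0,1]$, $a\ge1$ and $b\ge\varepsilon$,
\begin{equation}\label{eq:slab}
\Pr\big(E_A,\ f(u)\le a,\ g(u)\le b\big)\le CT^{1-m}a^{m-2}b.
\end{equation}
Let $t$ be the time corresponding to $u$, and set $\ell=W(t)^\kappa/T$. By \eqref{eq:small}, $t^{3/4}\le\varepsilon\ell$. On the event in \eqref{eq:slab}, by \eqref{eq:ode} and \eqref{eq:comp}, the coordinates of $Z_{\lfloor t\rfloor}$ in $A$ differ by at most $Ca\ell$, and two of them differ by at most $Cb\ell$. Once the coordinates outside $A$ are given, the sum of those in $A$ is known, which leaves at most $Ca^{m-2}b\,\ell^{m-1}$ possible vectors $z$. By \eqref{eq:dens}, each of them has probability at most $CW(t)^{3-m}\prod_{k\notin A}W(z_k)^{-1}$. Summing over the coordinates outside $A$ proves \eqref{eq:slab}, because $\ell^{m-1}W(t)^{3-m}=T^{1-m}$.

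Round the number $K$ of Lemma \ref{lem:pick} up to a power $2^j\le4T^2$. On $E_A$, there is such a $j$ for which the set of all $u$ satisfying $f(u)\le2^{j+1}$ and $g(u)\le\varepsilon+Ce^{-c2^{j/2}}$ has Lebesgue measure at least $c2^{-j}$. By Markov's inequality, Fubini's theorem and \eqref{eq:slab},
\[
\Pr(E_A)\le CT^{1-m}\sum_{j\ge0:\ 2^j\le4T^2}2^{j(m-1)}\big(\varepsilon+e^{-c2^{j/2}}\big)\le CT^{1-m}.
\]
Together with \eqref{eq:red}, this proves the proposition.
\end{proof}

\subsection{Proofs of Theorem \ref{th:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $m=3$, the sum $\Phi_3(\infty)$ is finite, $R_3=\infty$, and $\Pr(|S|=3)>0$ by Lemma \ref{lem:restr}. Let $m\ge4$. If $\Phi_m(\infty)<\infty$, both assertions follow from Proposition \ref{prop:pos}. If $\Phi_m(\infty)=\infty$, Propositions \ref{prop:low} and \ref{prop:up} give (2), and letting $n\to\infty$ gives $\Pr(|S|\ge m)=0$.
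\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Phi_m(\infty)<\infty$ if and only if $\alpha(m-3)<m-1$, which gives the first two assertions. Let $\alpha\ge3$ and $Q(k)=\Pr(R_4\ge k)$. By Theorem \ref{th:main}, $Q(k)\asymp(\log k)^{-3}$ if $\alpha=3$, and $Q(k)\asymp k^{3-\alpha}$ if $\alpha>3$. It remains to show that $\Pr(\mathcal T>n)\asymp Q(k_n)$, where $k_n=\lceil n^{1-1/\alpha}\rceil$.

\emph{Lower bound.} Let $F$ be the event that $Z_n(j)\ge k_n$ for some $j\notin\{X_{n-2},X_{n-1},X_n\}$. On $F$, at each of the next $n$ steps and until $j$ is visited, the walk jumps to $j$ with conditional probability at least $W(k_n)/(NW(2n))\ge c/n$. Thus $\Pr(\mathcal T>n,F)\ge c\,\Pr(F)$. On $\{R_4\ge k_n\}\setminus F$, a vertex outside $\{X_{n-2},X_{n-1},X_n\}$ is visited after time $n$, so $\mathcal T>n$. Adding the two contributions gives $\Pr(\mathcal T>n)\ge c\,Q(k_n)$.

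\emph{Upper bound.} For large $n$, by \eqref{eq:three}, three vertices have more than $k_n$ visits at time $n$. If $R_4<k_n$ and $\mathcal T>n+3$, then at some time $t\ge n$ the walk jumps to a vertex $j$ with $Z_t(j)<k_n$. Any vertex with $Z_t(j)<k_n$ satisfies $Z_t(j)\le R_4$, and the total weight available at time $t$ is at least $ct^\alpha$, again by \eqref{eq:three}. Therefore
\[
\Pr(\mathcal T>n+3)\le Q(k_n)+C\sum_{t\ge n}t^{-\alpha}\,\Esp\big[(1+\min(R_4,k_n))^\alpha\big].
\]
The expectation is at most $1+C\sum_{k=1}^{k_n}k^{\alpha-1}Q(k)\le Ck_n^\alpha Q(k_n)$. Since $k_n^\alpha\asymp n^{\alpha-1}$, the right-hand side is at most $CQ(k_n)$.
\end{proof}

\section{VRNBWs on general graphs}\label{sec:gen}

\subsection{Proof of Proposition \ref{prop:dumb}}

The walk reaches $A$ with positive probability. By Lemma \ref{lem:restr}, it suffices to consider the walk on $G[A]$, with arbitrary initial numbers of visits. There is nothing more to prove for a cycle.

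Let $G[A]$ be a dumbbell, with cycles $\mathcal C_1$ and $\mathcal C_2$, whose path joins $a_1\in\mathcal C_1$ to $a_2\in\mathcal C_2$. We may suppose that the walk has just arrived at $a_1$ along the path, and that no vertex has had more than $r$ visits. The walk then makes alternate \emph{sojourns} in $\mathcal C_1$ and $\mathcal C_2$, each consisting of at least one full turn. If all sojourns are finite, then $S=A$.

At the end of each turn of its $k$-th sojourn in $\mathcal C_q$, the walk is at $a_q$ and has two options. One is a vertex of $\mathcal C_q$, whose number of visits is at most $r$ plus the number of turns made so far around $\mathcal C_q$. The other is the neighbor of $a_q$ on the path, which has been visited at least $2(k-1)$ times. When $L\ge2$, this is because the path has been crossed at least $2(k-1)$ times. When $L=1$, this neighbor is $a_{3-q}$, which is visited at least twice in each sojourn in $\mathcal C_{3-q}$.

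We can choose $b\in(1,2)$, $\rho\in(0,b-1)$ and $k_0$ such that
\[
W(bk+r)\le\rho\,W(2k-2)\qquad\text{for all }k\ge k_0.
\]
This is clear for exponential weights. For power weights, it holds because $(b/2)^\alpha<b-1$ when $\alpha>2$ and $b<2$ is close to $2$.

With positive probability, the first $k_0$ sojourns in each cycle consist of one turn. In a later sojourn, of rank $k$, the probability of making a further turn is at most $\rho/(1+\rho)$, as long as at most $bk$ turns have been made around that cycle. Generate these decisions with independent uniform variables. Comparing the same variables with $\rho/(1+\rho)$ defines independent geometric variables $Y_{q,k}\ge1$ of mean $1+\rho<b$. With positive probability,
\[
k_0+\sum_{k_0<j\le k}Y_{q,j}\le bk\qquad\text{for all }k>k_0\text{ and }q\in\{1,2\}.
\]
On this event, by induction, the $k$-th sojourn in $\mathcal C_q$ has at most $Y_{q,k}$ turns for all $k>k_0$. Hence $\Pr(S=A)>0$.

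Finally, let $G$ consist of two triangles joined by an edge. Then $S=\Vset$ with positive probability. The two triangles are the only cycles of $G$, and there is an edge between them. So $\Vset$ has neither of the two conjectured forms.\qed

\subsection{Proof of Theorem \ref{th:gen}}

The graph $G[S]$ is connected, and its degrees are at least two. By the Markov property and \eqref{eq:restr}, it is enough to prove the following statement: if $G$ is neither a cycle nor a dumbbell, then $\Pr_s(S=\Vset)=0$ for every state $s$. Fix such $G$ and $s$.

A cycle is called \emph{pendant} if one of its vertices, its \emph{base}, has degree three and all the others have degree two. A vertex is called \emph{thin} if it has degree two or is a base. The other vertices are called \emph{junctions}. Let $M$ be the set of vertices adjacent to a junction.

Deleting the vertices of degree two of the pendant cycles leaves a connected graph, in which the bases have degree one and the other thin vertices have degree two. As $G$ is neither a cycle nor a dumbbell, there is a junction, and $M\ne\emptyset$. It also follows that each connected component of the set of thin vertices is of one of two kinds:
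\begin{itemize}
\item it contains a pendant cycle, and is joined to the rest of $G$ by one edge;
\item it is a path of vertices of degree two, joined to the rest of $G$ by two edges.
\end{itemize}

\begin{lemma}\label{lem:comb}
There is $r=r(s,G)$ with the following property. Suppose that $\min_{v\in M}Z_n(v)=k$. Then there is a non-empty set $U\subsetneq\Vset$ such that
\begin{enumerate}
\item every $v\in U$ with a neighbor outside $U$ satisfies $Z_n(v)\le k+r$;
\item every $j\notin U$ with a neighbor in $U$ is a junction, and has at least two neighbors outside $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ have degree two and $v'\sim v$. Each passage through $v$ uses the edge $\{v,v'\}$ exactly once, and each passage through $v'$ uses it at most once. Hence
\begin{equation}\label{eq:deg2}
Z_n(v)\le Z_n(v')+r_0,
\end{equation}
where $r_0$ depends only on $s$. Set $r=Nr_0$, and let $u\in M$ satisfy $Z_n(u)=k$.

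Suppose first that $u$ is thin, or that $u$ is a junction with a neighbor $u'$ of degree two. Let $U$ be the component of thin vertices containing $u$, or $u'$, respectively. Property (1) follows from \eqref{eq:deg2} and from the description of the components. The outer neighbors of $U$ are junctions. If one of them has two neighbors in $U$, then its degree is at least four, since otherwise it would be a base. This gives (2).

In the remaining case, $u$ is a junction whose neighbors are all junctions or bases. Let $U$ consist of $u$ and of the pendant cycles whose base is adjacent to $u$. Since $u\in M$, it has a junction as a neighbor, and $U\ne\Vset$. The only vertex of $U$ with a neighbor outside $U$ is $u$, which gives (1) and (2).
\end{proof}

By \eqref{eq:fast}, there are $C_1$ and an infinite set of integers $k$ such that
\[
W(k+r)\sum_{j\ge k}\frac1{W(j)}\le C_1.
\]
Consider a trajectory with $S=\Vset$, and a large $k$ in this set. Let $n_1$ be the first time at which $\min_{v\in M}Z_{n_1}(v)=k$, and let $U$ be given by Lemma \ref{lem:comb} at that time. Let $n$ be the last time, up to $n_1$, at which the walk is outside $U$. No vertex outside $U$ is visited during $(n,n_1]$. Hence, at time $n$, property (1) holds and all vertices of $M\setminus U$ have at least $k$ visits.

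By (2), all degrees in $G[\Vset\setminus U]$ are at least two. Apply \eqref{eq:restr} to $A=\Vset\setminus U$ and to the state $\xi_n$. We have $a_t\le NW(k+r)$, since $W$ is non-decreasing. If $a_t>0$, then $X_t$ is a junction, so $X_{t+1}\in M\setminus U$ and $b_t\ge W(Z_t(X_{t+1}))$ with $Z_t(X_{t+1})\ge k$. Therefore
\[
\sum_t\frac{a_t}{b_t}\le N^2\,W(k+r)\sum_{j\ge k}\frac1{W(j)}\le N^2C_1,
\]
and $\Pr_{\xi_n}(S=\Vset)\le1-e^{-N^2C_1}$.

The time $n$ tends to infinity with $k$. So, on the event $\{S=\Vset\}$, the sequence $\Pr_{\xi_n}(S=\Vset)$ does not converge to one. By L\'evy's zero-one law, this event has probability zero. This proves the first assertion of Theorem \ref{th:gen}. The second follows from the first and from Proposition \ref{prop:dumb}.\qed

\end{document}
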